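\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\al}{\alpha}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\Tan}{\mathcal{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}_q}
\newcommand{\qdim}{\mathrm{dim}_q}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\begin{document}

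\title{Kirby elements and multiplicative invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the invariants of 3-manifolds which come from Kirby elements of ribbon categories. They are exactly the
invariants which are multiplicative under connected sum. In particular, one Kirby element distinguishes all closed
oriented 3-manifolds. The category can be chosen with finite-dimensional spaces of morphisms if and only if the
invariant has finite rank, and this covers every 3-dimensional TQFT over any field. For linear combinations of
characters in characteristic zero, one further condition on traces decides whether the category can be chosen abelian.
This yields abelian examples whose invariants come from no finite ribbon category.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section*{Introduction}

The quantum invariants of Reshetikhin-Turaev \cite{RT,Tur}, of Hennings-Kauffman-Radford \cite{Hen,KR}, and of
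Lyubashenko \cite{Lyu} are all computed from a surgery presentation of a 3-manifold. Virelizier \cite{Vir} put them in a
common framework. The input is a ribbon category $\cc$ with a coend $A$, and a morphism $\al:\un\to A$ whose link
invariant $\tau_\cc(L;\al)$ is unchanged by handle slides. Such a morphism is a \emph{Kirby element}. When it can be
normalized, it gives an invariant $\tau_\cc(M;\al)$ of closed 3-manifolds.

This framework was meant to be as general as possible, and it requires $\cc$ to be neither finite nor abelian. The
examples of \cite{Vir} come from finite categories, and the range of the method is not determined there. The purpose of
this paper is to determine it.

It is shown in \cite{Vir} that $\tau_\cc(M;\al)$ is multiplicative under connected sum. We prove that there is no other
constraint: every multiplicative invariant, with values in any commutative algebra, comes from a Kirby element. This
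element can even be chosen to be a two-sided integral of $A$. Likewise, the link invariants given by Kirby elements are
exactly the multiplicative invariants of handle slides. It follows that a single Kirby element distinguishes all closed
oriented 3-manifolds. By contrast, Funar \cite{Fun} found distinct torus bundles which no Turaev-Viro invariant
separates.

The question becomes more restrictive when the spaces of morphisms of $\cc$ are required to be finite-dimensional. We
prove that such a category exists if and only if the invariant has \emph{finite rank}. This means that, for each number
of endpoints, the matrix of its values on unions of two tangles has finite rank. Consequently the partition function of
every 3-dimensional TQFT is computed by a Kirby element of such a category. The field is arbitrary, and the TQFT need
not be semisimple or extend to circles.

We then consider abelian categories, over an algebraically closed field of characteristic zero, and Kirby elements which
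are linear combinations of characters. Their invariants are characterized by finite rank together with a condition on
traces of powers. For example, if $\ell$ is a prime and $t\in\C$ is transcendental, then
$M\mapsto t^{\dim H_1(M;\F_\ell)}$ comes from an abelian ribbon category with a coend, all of whose objects have finite
length. We show that it comes from no finite ribbon category. So, even for abelian categories, Kirby elements give more
invariants than the three constructions above.

The proofs start from the universal construction of Blanchet, Habegger, Masbaum and Vogel \cite{BHMV}, applied to
tangles. The candidate for $A$ is cut out by the tangle which represents the identity of a punctured torus in the
presentations of Matveev-Polyak \cite{MP} and Kerler \cite{Ker}. This object need not be a coend, because there can be
too many dinatural transformations. The new step is to enlarge the category so that the unwanted ones no longer extend.
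We give two such enlargements, the second of which preserves abelian categories. Characterizations by ranks of gluing
matrices are known for graph parameters \cite{FLS} and weight systems \cite{Sch}. For invariants of surfaces, finite rank
and abelian realizations are studied in \cite{KOK}.

Our results characterize these classes of invariants, but do not list their members. The categories are built from the
invariant, and so they give no new algorithm for computing it. The theorem on abelian categories does not cover Kirby
elements which are not combinations of characters.

Section~\ref{sect-1} fixes notation and defines the rank. Section~\ref{sect-2} contains the general realization
theorems, and Section~\ref{sect-3} treats abelian categories. Applications and examples are given in
Section~\ref{sect-4}.

\section{Ribbon categories and link invariants}\label{sect-1}

In the whole paper, $\kk$ is a field and $R$ is a commutative $\kk$-algebra. Unless a boundary is mentioned,
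3-manifolds are closed, connected, and oriented. Links and tangles are framed.

\subsection{Ribbon categories}
We follow the conventions of \cite{Tur,Vir}. In particular, we use the duality morphisms $\ev_Y:Y^*\otimes Y\to\un$ and
$\tcoev_Y:\un\to Y^*\otimes Y$, the braiding $c$, the twist $\theta$, and the quantum trace $\tr$. A ribbon graph
colored by objects and morphisms of a ribbon category represents a morphism of that category \cite[Theorem I.2.5]{Tur}.
Canonical isomorphisms such as $(Y\otimes Z)^*\simeq Z^*\otimes Y^*$ are omitted.

A \emph{ribbon $R$-category} is an $R$-linear ribbon category with $\End(\un)=R$. It is \emph{Hom-finite} if its spaces
of morphisms are finite-dimensional over $\kk$. A \emph{ribbon tensor category} is an abelian Hom-finite ribbon
$\kk$-category whose objects have finite length. It is \emph{finite} if, as an abelian category, it is equivalent to the
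category of finite-dimensional modules over a finite-dimensional algebra, see \cite{EGNO}.

A family of morphisms $d_Y:Y^*\otimes Y\to Z$ is \emph{dinatural} if
\begin{equation}\label{dinat}
 d_U(\id_{U^*}\otimes q)=d_W(q^*\otimes\id_W)\quad\text{for all } q:W\to U.
\end{equation}
A \emph{coend} of $\cc$ is a dinatural family $i_Y:Y^*\otimes Y\to A$ such that every dinatural family in $\cc$ is of
the form $d_Y=r\,i_Y$ for a unique $r:A\to Z$. The object $A$ is then a Hopf algebra in $\cc$, with product $m_A$,
counit $\varepsilon_A$ and antipode $S_A$, see \cite[Section 1]{Vir}. The \emph{character} of an object $Y$ is
$\chi_Y=i_Y\,\tcoev_Y:\un\to A$. We shall need the formulas
\begin{equation}\label{hopf}
 m_A(i_Y\otimes i_Z)=i_{Z\otimes Y}(\id_{Y^*}\otimes c_{Y,Z^*\otimes Z}),\qquad
 \varepsilon_A i_Y=\ev_Y,\qquad S_A\chi_Y=\chi_{Y^*}.
\end{equation}
A morphism $\al:\un\to A$ is a \emph{two-sided integral} if
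$m_A(\al\otimes\id_A)=\al\,\varepsilon_A=m_A(\id_A\otimes\al)$.

\subsection{Kirby elements}
We recall the definitions of \cite[Section 2]{Vir}. An \emph{$n$-special tangle} $T$ consists of $n$ suitably oriented
arcs, the $a$th of which joins the bottom endpoints $2a-1$ and $2a$. Coloring the arcs by $Y_1,\dots,Y_n$ gives the
morphism $\phi_T(i_{Y_1}\otimes\dots\otimes i_{Y_n})$, for a unique $\phi_T:A^{\otimes n}\to\un$. If a link $L$ is
obtained by closing $T$ with $n$ cups and $\al\in\Hom_\cc(\un,A)$, one sets
$\tau_\cc(L;\al)=\phi_T\,\al^{\otimes n}$.

The morphism $\al$ is a \emph{Kirby element} if this scalar depends only on the unoriented link $L$ and is unchanged by
handle slides. It is \emph{normalized} if, in addition, its values $\Theta_\pm$ on the unknots with framing $\pm1$ are
invertible. In that case
\begin{equation*}
 \tau_\cc(M_L;\al)=\Theta_+^{\,b_-(L)-n}\,\Theta_-^{-b_-(L)}\,\tau_\cc(L;\al)
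\end{equation*}
is an invariant of the manifold $M_L$ obtained by surgery on $L$. Here $b_-(L)$ is the negative index of the linking
matrix. We call $\xi=\Theta_-/\Theta_+$ the \emph{anomaly} of $\al$. Dividing $\al$ by $\Theta_+$ changes neither $\xi$
nor $\tau_\cc(M;\al)$, so we always assume that $\Theta_+=1$.

\begin{defn}
An $R$-valued invariant $\tau$ of 3-manifolds is \emph{multiplicative} if $\tau(S^3)=1$ and
$\tau(M\#M')=\tau(M)\tau(M')$. An $R$-valued invariant $f$ of links is \emph{multiplicative} if $f(\emptyset)=1$ and
$f(L\sqcup L')=f(L)f(L')$ for split unions.
\end{defn}

The invariants given by Kirby elements are multiplicative \cite[Section 2]{Vir}. For a multiplicative invariant $\tau$
and $\xi\in R^\times$, set
\begin{equation}\label{deff}
 f_{\tau,\xi}(L)=\xi^{\,b_-(L)}\,\tau(M_L).
\end{equation}
This is a multiplicative link invariant. A morphism $\al$ is a normalized Kirby element with anomaly $\xi$ and
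invariant $\tau$ exactly when $\tau_\cc(L;\al)=f_{\tau,\xi}(L)$ for all $L$.

\subsection{The rank of a link invariant}\label{sect-rank}
Let $f$ be a multiplicative link invariant, extended $R$-linearly. Consider the ribbon category whose objects are the
words in $X$ and $X^*$, and whose morphisms are the $R$-linear combinations of oriented tangles. Its quantum trace is
the closure of tangles. Call $u:U\to V$ \emph{null} if $f(\tr(vu))=0$ for every $v:V\to U$. The null morphisms form a
tensor ideal, and we denote the quotient by $\Tan_f$. Since $f$ is multiplicative, it identifies $\End_{\Tan_f}(\un)$
with $R$.

\begin{defn}
Let $r_f(n)$ be the maximum of $\dim_\kk\Hom_{\Tan_f}(U,\un)$ over the words $U$ of length $2n$. We say that $f$ has
\emph{finite rank} if $r_f(n)<\infty$ for all $n\geq0$.
\end{defn}

By duality, $f$ has finite rank if and only if $\Tan_f$ is Hom-finite. When $R=\kk$, the dimension of
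$\Hom_{\Tan_f}(U,\un)$ is the rank of the matrix $\bigl(f(T\circ T')\bigr)$, indexed by the tangles $T:U\to\un$ and
$T':\un\to U$.

\section{Realization of multiplicative invariants}\label{sect-2}

In this section, we construct a ribbon category and a Kirby element from a given invariant.

\subsection{The realization theorems}

\begin{thm}\label{main}
Let $\tau$ be a multiplicative $R$-valued invariant of 3-manifolds and let $\xi\in R^\times$.
\begin{enumerate}
\item There exist a ribbon $R$-category $\cc$ with a coend $A$ and a normalized Kirby element $\al$ of $\cc$, with
anomaly $\xi$, such that $\tau_\cc(M;\al)=\tau(M)$ for every 3-manifold $M$.
\item Such a pair $(\cc,\al)$ exists with $\cc$ Hom-finite if and only if $f_{\tau,\xi}$ has finite rank.
\end{enumerate}
In both cases, $\al$ can be chosen to be a two-sided integral with $S_A\al=\al$.
\end{thm}

\begin{thm}\label{mainlinks}
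An $R$-valued invariant $h$ of unoriented links is of the form $\tau_\cc(\,\cdot\,;\beta)$, for a Kirby element $\beta$
of a ribbon $R$-category with a coend, if and only if $h$ is multiplicative and invariant under handle slides.
\end{thm}

\begin{rems}
{\bf [a].} For $R=\kk$, an $S_A$-invariant two-sided integral belongs to the algebraically defined set
$\mathcal{I}(\cc)$ of \cite{Vir}. Hence, as $\cc$ varies, these sets give all the invariants of 3-manifolds which
arbitrary Kirby elements give. The same holds among Hom-finite categories.

{\bf [b].} Every $\xi$ can be used in Part (a). In Part (b), the condition bears on the pair $(\tau,\xi)$.
\end{rems}

Both theorems are proved in Section~\ref{sect-proofs}.

\subsection{A bound on the rank}

\begin{lem}\label{bound}
Let $\al$ be a Kirby element of a ribbon $R$-category $\cc$ with coend $A$, and let $f=\tau_\cc(\,\cdot\,;\al)$. Then
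$r_f(n)\leq n!\,\dim_\kk\Hom_\cc(A^{\otimes n},\un)$.
\end{lem}

\begin{proof}
Let $U$ be a word of length $2n$. The arcs of a tangle $T:U\to\un$ match the letters $X$ of $U$ with its letters $X^*$.
There are at most $n!$ matchings. Fix one of them, say $\mu$. After composing with a braid which depends only on $\mu$,
we can assume that the arcs of $T$ have their endpoints placed as in a special tangle. Let $T$ have $b$ closed
components. Pulling a cup down from each of them presents $T$ as an $(n+b)$-special tangle $\widehat T$ whose last $b$
arcs are closed by cups. Choose such a presentation, and set
\begin{equation*}
 \psi_T=\phi_{\widehat T}\,(\id_{A^{\otimes n}}\otimes\al^{\otimes b}):A^{\otimes n}\to\un.
\end{equation*}

Let $T':\un\to U$ be a tangle. The components of $T\circ T'$ which meet $T'$ are determined by $\mu$ and $T'$. Let $l$
be their number. Pull down one cup from each of them, within $T'$. This presents $T'$ as a tangle $T''$ placed on top of
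$l$ cups. Color these $l$ components by $Y_1,\dots,Y_l$, and compose $T''$ with the tensor product of the $n$ morphisms
$i_Y$ corresponding to the colors of its top endpoints. The result is dinatural in each $Y_a$: a coupon can be moved
along the $a$th component, passing through each $i_Y$ by \eqref{dinat}. So it equals
$\gamma\,(i_{Y_1}\otimes\dots\otimes i_{Y_l})$, for a morphism $\gamma:A^{\otimes l}\to A^{\otimes n}$ constructed from
$\mu$ and $T'$ alone. The tangle $\widehat T\circ(T''\otimes\id)$ is special, and so
\begin{equation*}
 f(T\circ T')=\psi_T\,\gamma\,\al^{\otimes l}.
\end{equation*}
Thus $T\mapsto\psi_T$ defines a linear map to $\bigoplus_\mu\Hom_\cc(A^{\otimes n},\un)$ whose kernel consists of null
morphisms. The bound follows.
\end{proof}

\subsection{Cabling by surgery}\label{sect-cabling}
To treat both theorems at once, we allow the components of links to carry colors from a set $S$ containing $X$. Let $f$
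be a multiplicative invariant of unoriented $S$-colored links, and let $\xi\in R^\times$. We assume two properties.
\begin{itemize}
\item[(S1)] The value of $f$ is unchanged when any component slides over another component colored by $X$.
\item[(S2)] Let $K$ and $K'$ be $X$-colored components of $L$. Suppose that $K'$ is a 0-framed meridian of $K$, that
is, a 0-framed unknot bounding a disc which meets the rest of $L$ transversally in one point, lying on $K$. Then
$f(L)=\xi\,f(L\setminus(K\cup K'))$.
\end{itemize}
The invariant $f_{\tau,\xi}$ has these properties, with $S=\{X\}$. Indeed, handle slides preserve $M_L$ and $b_-(L)$.
Deleting $K\cup K'$ preserves $M_L$ and removes an orthogonal summand of signature $(1,1)$ from the linking form.

Define $\Tan_f$ as in Section~\ref{sect-rank}, using $S$-colored tangles. Let $\bb$ be obtained from $\Tan_f$ by adding
finite direct sums and images of idempotents. It is a ribbon $R$-category, which is Hom-finite if $\Tan_f$ is. Sliding a
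strand over a closed $X$-colored component of a tangle, or deleting a pair as in (S2), remains such a move after the
tangle is closed up. Hence (S1) and (S2) give identities between morphisms of $\bb$.

For $Y\in\bb$, let $\rho_Y\in\End_\bb(Y)$ be represented by a $Y$-colored strand encircled by a 0-framed $X$-colored
ring. This endomorphism is natural in $Y$. Set
\begin{align}
 \delta'_Y&=\xi^{-1}(\rho_{Y\otimes X^*}\otimes\id_X)(\id_Y\otimes\tcoev_X):Y\to Y\otimes X^*\otimes X,
 \label{defdelta}\\
 j_Y&=(\ev_Y\otimes\id_{X^*\otimes X})(\id_{Y^*}\otimes\delta'_Y):Y^*\otimes Y\to X^*\otimes X.\nonumber
\end{align}
Up to the factor $\xi^{-1}$, the diagram of $j_Y$ consists of a $Y$-colored cap, an $X$-colored cup to its right, and a
ring around the two adjacent legs. The family $j$ is dinatural.

\begin{lem}\label{cabling}
Let $G$ be a $\bb$-colored ribbon graph with two bottom endpoints, which are joined by a strand. Let
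$G_Y:Y^*\otimes Y\to Z$ be the morphism obtained by coloring this strand with $Y$. Then $G_Y=G_X\,j_Y$ for all
$Y\in\bb$.
\end{lem}

\begin{proof}
Every object of $\bb$ is a retract of a sum of words, and both sides are dinatural in $Y$. So we can assume that $Y$ is
a word. Expanding the other colors and the coupons, we can also assume that $G$ is a tangle.

In $G_X\circ j_Y$, the distinguished strand of $G$ and the cup of $j_Y$ form a closed $X$-colored component $K$. The
ring of $j_Y$ encircles $K$ and the strands of the $Y$-colored cap. Slide these strands over $K$, starting with the
nearest, so that the segments which pass through the ring cancel. The strands now run parallel to the distinguished
strand of $G$, following its framing. The ring has become a 0-framed meridian of $K$. By (S2), deleting both of them
cancels the factor $\xi^{-1}$. What remains is $G_Y$.
\end{proof}

Applied to the diagram of $j$ itself, the lemma gives $j_Xj_Y=j_Y$. In particular $j_X$ is idempotent. Let $A\in\bb$ be
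its image, with $p:X^*\otimes X\to A$ and $s:A\to X^*\otimes X$ such that $ps=\id_A$ and $sp=j_X$. Define a dinatural
family by $i_Y=p\,j_Y$. Then
\begin{equation}\label{factor}
 i_X=p,\qquad j_Y=s\,i_Y,\qquad G_Y=G_X\,s\,i_Y
\end{equation}
for every graph $G$ as in Lemma~\ref{cabling}.

\subsection{Adjoining a coend}
By \eqref{factor}, any dinatural family given by a single graph factors through $A$. We now cover each object by a new
object, from which there are so few morphisms that every dinatural family is given there by such graphs.

\begin{prop}\label{adjoin}
There exist a ribbon $R$-category $\cc$ and a faithful $R$-linear ribbon functor $F:\cc\to\bb$ with the following
properties. The elements of $S$, the object $A$, and the morphisms $p$ and $s$ lift to $\cc$, and the family
$i_U=p\,j_U$ is a coend of $\cc$.
\end{prop}

\begin{proof}
We define colors and their levels inductively. The colors of level $0$ are $A$ and the elements of $S$. For every
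$m\geq0$ and every word $U$ in the colors of level at most $m$ and their duals, there is a new color $W=W(U,m)$ of
level $m+1$. Let $\mathcal G$ be the $R$-linear ribbon category spanned by the ribbon graphs with these colors, whose
coupons are of the types
\begin{equation*}
 p:X^*\otimes X\to A,\qquad s:A\to X^*\otimes X,\qquad q_W:W\to U,\qquad q'_W:W\to X,
\end{equation*}
where $W=W(U,m)$. Let $F:\mathcal G\to\bb$ be the ribbon functor which gives their previous meaning to the colors of
level $0$ and to $p$ and $s$, sends $W(U,m)$ to $F(U)\oplus X$, and sends $q_W$ and $q'_W$ to the two projections. Let
$\cc$ be the quotient of $\mathcal G$ by the kernel of $F$. Then $F$ is faithful on $\cc$, and $\End_\cc(\un)=R$. Each
$i_U$ is a multiple of a graph, and so is a morphism of $\cc$. The family $i$ is dinatural in $\cc$ because it is
dinatural in $\bb$.

Let $d_U:U^*\otimes U\to Z$ be a dinatural family in $\cc$. Since $i_X=p$, the only possible factorization of $d$
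through $i$ is by $r=d_Xs$. Fix an object $U$, and let us show that $d_U=r\,i_U$. Choose $m$ at least as large as the
levels of all letters of $U$ and of $Z$. Set $W=W(U,m)$.

We claim that in any graph $G:W^*\otimes W\to Z$ of $\mathcal G$, the two bottom endpoints are joined by a strand.
Suppose that $G$ contains a coupon $q_V$ or $q'_V$ with $V$ of level greater than $m$, and choose such a $V$ of maximal
level. By maximality, the only $V$-colored legs of coupons in $G$ are the bottom legs of the coupons $q_V$ and $q'_V$.
All these legs have the same direction with respect to their coupon. On the boundary of $G$, there is one incoming and
one outgoing $V$-colored endpoint if $V=W$, and there is none otherwise. So the $V$-colored strands have different
numbers of initial and terminal points, which is absurd. Hence no coupon of $G$ has a $W$-colored leg. Since $W$ does not
occur in $Z$, the claim follows.

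Recoloring this strand by $X$ gives another graph $G_X$ of $\mathcal G$. By \eqref{factor} and the faithfulness of $F$,
we have $G=G_X\,s\,i_W$ in $\cc$. Now $d_W$ is a linear combination of such graphs. Therefore $d_W=r_W\,i_W$ for some
morphism $r_W:A\to Z$ of $\cc$. By \eqref{dinat},
\begin{equation*}
 d_U(\id_{U^*}\otimes q_W)=d_W(q_W^*\otimes\id_W)=r_W\,i_W(q_W^*\otimes\id_W)=r_W\,i_U(\id_{U^*}\otimes q_W).
\end{equation*}
Since $F(q_W)$ has a right inverse and $F$ is faithful, we obtain $d_U=r_W\,i_U$. The same computation with $q'_W$ gives
$d_X=r_W\,i_X$. Hence $r_W=r$ and $d_U=r\,i_U$.
\end{proof}

\subsection{Proofs of the theorems}\label{sect-proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
For Part (a), apply Proposition~\ref{adjoin} to $f=f_{\tau,\xi}$ and set $\al=\chi_X=p\,\tcoev_X$. By the definition of
$\phi_T$, the scalar $\tau_\cc(L;\al)$ is the value of the link $L$ colored by $X$, which is $f_{\tau,\xi}(L)$. So $\al$
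is a normalized Kirby element with anomaly $\xi$ and invariant $\tau$.

For Part (b), if $f_{\tau,\xi}$ has finite rank, then $\bb$ is Hom-finite, and so is $\cc$ since $F$ is faithful. The
converse is Lemma~\ref{bound}.

It remains to see that $\al$ is an $S_A$-invariant integral. By \eqref{hopf}, the morphism $m_A(\al\otimes i_U)$ is
obtained from the diagram of $i_{U\otimes X}$ by closing the $X$-colored strand of the cap. This produces a 0-framed
meridian of the ring. Deleting it together with the ring, by (S2), leaves $p\,\tcoev_X\,\ev_U=\al\,\varepsilon_Ai_U$.
Thus $m_A(\al\otimes\id_A)=\al\,\varepsilon_A$. The same deletion gives $m_A(\id_A\otimes\al)=\al\,\varepsilon_A$ and
$S_A\al=\chi_{X^*}=p\,\tcoev_X=\al$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainlinks}]
The conditions are necessary by \cite{Vir}. Conversely, let $h$ satisfy them, and take $S=\{X,Y\}$. Write a colored
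link as $L\cup K$, where $L$ is colored by $X$ and $K$ by $Y$. If $M_L$ is diffeomorphic to $S^3$, view
$K\subset M_L$ as a link in $S^3$ through an orientation-preserving diffeomorphism, and let $f(L\cup K)$ be the value of
$h$ on it. Its isotopy class does not depend on the diffeomorphism. Otherwise, set $f(L\cup K)=0$.

The invariant $f$ is multiplicative, because $S^3$ is not a non-trivial connected sum. It depends only on the pair
$(M_L,K)$, and so it satisfies (S1) and (S2) with $\xi=1$. Let $\cc$ be given by Proposition~\ref{adjoin}, and set
$\beta=\chi_Y$. Then $\tau_\cc(K;\beta)=f(\emptyset\cup K)=h(K)$. In particular $\beta$ is a Kirby element.
\end{proof}

\section{The case of abelian ribbon categories}\label{sect-3}

In this section, $R=\kk$ is algebraically closed of characteristic $0$. By a \emph{Kirby color}, we mean a Kirby element
which is a linear combination of characters. The Kirby elements which give the Reshetikhin-Turaev invariants are of this
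form \cite[Section 3]{Vir}.

\subsection{A condition on traces}
Let $\omega=\sum_a c_aY_a$ be a formal linear combination of objects of a ribbon $\kk$-category. For an oriented link
$L$, denote by $\langle L\rangle_\omega$ the scalar obtained by coloring every component with $\omega$ and expanding
multilinearly.

\begin{thm}\label{abelian}
Let $\tau$ be a multiplicative $\kk$-valued invariant of 3-manifolds, let $\xi\in\kk^\times$, and set $f=f_{\tau,\xi}$.
The following assertions are equivalent.
\begin{enumerate}
\item There exist a ribbon tensor category $\cc$ with a coend and a normalized Kirby color $\al$ of $\cc$, with anomaly
$\xi$, such that $\tau=\tau_\cc(\,\cdot\,;\al)$.
\item There exists a linear combination $\omega$ of objects of a ribbon tensor category, not necessarily having a coend,
such that $f(L)=\langle L\rangle_\omega$ for all $L$.
\item The invariant $f$ has finite rank, and every endomorphism $u$ in $\Tan_f$ such that $\tr(u^m)=0$ for all large $m$
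satisfies $\tr(u)=0$.
\end{enumerate}
\end{thm}

\begin{rems}
{\bf [a].} Assertion (c) involves only the values of $f$ on links. The proof shows that it forces
$\tau(S^1\times S^2)\neq0$.

{\bf [b].} As in \cite{Vir}, the coend in (a) is taken in $\cc$, and not in its ind-completion. This is what allows
$\cc$ to be infinite. A related phenomenon occurs for the Delannoy category, which is infinite and symmetric and
coincides with its Drinfeld center \cite{HSS}.
\end{rems}

The proof is given in Section~\ref{sect-proofab}.

\subsection{Relative coends}
The formula $d_Y=(\ev_Y\otimes\id_Z)(\id_{Y^*}\otimes\eta_Y)$ is a bijection between dinatural families
$d_Y:Y^*\otimes Y\to Z$ and natural transformations $\eta_Y:Y\to Y\otimes Z$. In this subsection we use the latter.

Call an object $T$ \emph{central} if $\theta_T=\id_T$ and $c_{Y,T}\,c_{T,Y}=\id_{T\otimes Y}$ for all $Y$. Call $\eta$
\emph{centrally linear} if $\eta_{T\otimes Y}=\id_T\otimes\eta_Y$ for all central $T$ and all $Y$. A \emph{relative
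coend} is a centrally linear natural transformation $\delta_Y:Y\to Y\otimes A$ such that every centrally linear $\eta$
is of the form $\eta_Y=(\id_Y\otimes r)\delta_Y$ for a unique $r:A\to Z$.

\begin{prop}\label{tower}
Let $\bb$ be a small ribbon tensor category with a relative coend $(A,\delta)$. Then $\bb$ is a full ribbon subcategory
of a ribbon tensor category $\cc$ to which $\delta$ extends, and $(A,\delta)$ is a coend of $\cc$.
\end{prop}

\begin{proof}
We construct ribbon tensor categories $\bb=\bb_0\subset\bb_1\subset\cdots$. An object of $\bb_{m+1}$ is an object $Y$ of
$\bb_m$ together with morphisms $a_T:T\otimes Y\to Y$ of $\bb_m$, indexed by the central objects $T$ of $\bb_m$. We call
them \emph{actions}. We require that almost all actions be zero and that, for some $N$, all the iterated actions
$T_1\otimes\dots\otimes T_N\otimes Y\to Y$ vanish. Morphisms are the morphisms of $\bb_m$ which commute with the
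actions. Kernels and cokernels are computed in $\bb_m$, where the tensor product is exact.

The tensor product of $(Y,a)$ and $(Y',a')$ is $Y\otimes Y'$ with the actions
\begin{equation*}
 a_T\otimes\id_{Y'}+(\id_Y\otimes a'_T)(c_{T,Y}\otimes\id_{Y'}).
\end{equation*}
The dual of $(Y,a)$ is $Y^*$ with the opposites of the transposed actions. In other words, $\bb_{m+1}$ is a category of
nilpotent modules over a tensor algebra with primitive generators. The braiding of $\bb_m$ commutes with the actions
because $c_{Y,T}\,c_{T,Y}=\id$, and the twist does because moreover $\theta_T=\id$. So $\bb_{m+1}$ is a ribbon tensor
category. It contains $\bb_m$ as the full subcategory of objects with zero actions.

Let $\cc=\bigcup_m\bb_m$. Forgetting all actions is a faithful exact ribbon functor $\cc\to\bb$, and an object is central
if and only if its underlying object is. Since $\delta$ is natural and centrally linear, it commutes with every action.
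So it defines a centrally linear natural transformation $\delta_Y:Y\to Y\otimes A$ on $\cc$.

Let $\eta_Y:Y\to Y\otimes Z$ be any natural transformation on $\cc$. Firstly, we show that $\eta$ is centrally linear.
Given $Y$ and a central object $T$, choose $m$ such that $Y,T,Z\in\bb_m$. Let $W=Y\oplus(T\otimes Y)$, with the
projection $\pi:W\to Y$ and the inclusion $\iota:T\otimes Y\to W$. Make $W$ an object of $\bb_{m+1}$ by setting
$a_T=\iota(\id_T\otimes\pi)$, the other actions being zero. Then $\pi$ and $\iota$ are morphisms of $\cc$. The morphism
$\eta_W$ commutes with $a_T$, and $T$ acts by zero on $Z$. Thus
$\eta_W\,a_T=(a_T\otimes\id_Z)(\id_T\otimes\eta_W)$. By naturality with respect to $\iota$ and $\pi$, this reads
\begin{equation*}
 (\iota\otimes\id_Z)\,\eta_{T\otimes Y}\,(\id_T\otimes\pi)
 =(\iota\otimes\id_Z)(\id_T\otimes\eta_Y)(\id_T\otimes\pi).
\end{equation*}
Hence $\eta_{T\otimes Y}=\id_T\otimes\eta_Y$.

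Secondly, restrict $\eta$ to $\bb$ and forget the actions on $Z$. There is a unique morphism $r$ of $\bb$, from $A$ to
the underlying object of $Z$, such that $\eta_Y=(\id_Y\otimes r)\delta_Y$ for all $Y\in\bb$. Let $i$ be the dinatural
family corresponding to $\delta$. For $Y\in\bb$, the morphism $r\,i_Y$ corresponds to $\eta_Y$, and so belongs to $\cc$.
Therefore $a_T(\id_T\otimes r\,i_Y)=0$ for each action $a_T$ on $Z$. The $i_Y$ are jointly epimorphic in $\bb$, by the
uniqueness in the definition of a relative coend. By duality, so are the $\id_T\otimes i_Y$. Hence
$a_T(\id_T\otimes r)=0$, that is, $r$ is a morphism of $\cc$.

Finally, $\eta'_Y=\eta_Y-(\id_Y\otimes r)\delta_Y$ is natural and centrally linear on $\cc$, and vanishes on $\bb_0$.
Suppose that it vanishes on $\bb_m$, and let $Y\in\bb_{m+1}$. Let $Y_0\in\bb_m$ be obtained from $Y$ by forgetting the
actions of the last stage. Let $P$ be the direct sum of the objects $T$ for which this action is non-zero. For $N$
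large, set $Q=\bigoplus_{n<N}P^{\otimes n}$. Let these $T$ act on $Q$ by the inclusions
$T\otimes P^{\otimes n}\to P^{\otimes(n+1)}$, and by zero for $n=N-1$. Then $Q$ is a central object of $\bb_{m+1}$, and
the iterated actions define an epimorphism $Q\otimes Y_0\to Y$ in $\bb_{m+1}$. Since
$\eta'_{Q\otimes Y_0}=\id_Q\otimes\eta'_{Y_0}=0$, we get $\eta'_Y=0$. By induction, $\eta'=0$.
\end{proof}

\begin{lem}\label{relative}
Let $\bb$, $A$ and $i$ be associated with $f=f_{\tau,\xi}$ as in Section~\ref{sect-cabling}. If
$D=\tau(S^1\times S^2)\neq0$, then the natural transformation $\delta$ corresponding to $i$ is a relative coend of
$\bb$.
\end{lem}

\begin{proof}
We have $\delta_Y=(\id_Y\otimes p)\delta'_Y$ and, by \eqref{factor}, $\delta'_Y=(\id_Y\otimes s)\delta_Y$. If $T$ is
central, then $\rho_{T\otimes Y}=\id_T\otimes\rho_Y$. So $\delta$ is centrally linear by \eqref{defdelta}.

Sliding a ring over a parallel ring gives $\rho_Y^2=D\rho_Y$. The image of the idempotent $D^{-1}\rho_Y$ is central.
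Indeed, sliding a strand over the ring changes its crossing with the encircled strand, and so the image has trivial
double braidings. For the twist, add a parallel ring with framing $1$. Sliding it over the 0-framed ring makes it a split
unknot. Sliding the encircled strands over it instead makes it a split unknot and inserts $\theta_Y^{-1}$. Since $f$
takes the value $1$ on this unknot, $\theta_Y^{-1}\rho_Y=\rho_Y$.

Fix $Y$, and let $\iota:T\to Y\otimes X^*$ be the image of $D^{-1}\rho_{Y\otimes X^*}$. By \eqref{defdelta}, we can write
$\delta'_Y=(\iota\otimes\id_X)u$ with $u:Y\to T\otimes X$. Set $v=(\id_Y\otimes\ev_X)(\iota\otimes\id_X)$. Then
$vu=\id_Y$ by (S2). Let $\eta$ be centrally linear, with corresponding dinatural family $d$. Then
\begin{equation*}
 \eta_Y=(v\otimes\id_Z)\,\eta_{T\otimes X}\,u=(v\otimes\id_Z)(\id_T\otimes\eta_X)\,u
 =(\id_Y\otimes d_X)\,\delta'_Y=(\id_Y\otimes d_Xs)\,\delta_Y.
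\end{equation*}
The factorization is unique because $i_X=p$ is an epimorphism.
\end{proof}

\subsection{Proof of the theorem}\label{sect-proofab}

\begin{lem}\label{semisimple}
Let $f$ be a multiplicative link invariant of finite rank with values in a field. Suppose that every nilpotent
endomorphism in $\Tan_f$ has trace zero. Then the category $\bb$, obtained from $\Tan_f$ by adding finite direct sums and
images of idempotents, is abelian and semisimple.
\end{lem}

\begin{proof}
This is Jannsen's argument \cite{Jan}. Let $E$ be the endomorphism algebra of a direct sum of words, and let $u$ lie in
its radical. For $v\in E$, the diagonal entries of $vu$ lie in the radicals of the endomorphism algebras of the words.
They are nilpotent, and so $\tr(vu)=0$. By the definition of $\Tan_f$, this means that $u=0$. Hence all endomorphism
algebras of $\bb$ are finite-dimensional and semisimple. An additive category with this property, in which idempotents
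split, is abelian and semisimple \cite[Lemma 2]{Jan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
If $\al=\sum_a c_a\chi_{Y_a}$, then $\tau_\cc(L;\al)=\langle L\rangle_\omega$ for $\omega=\sum_a c_aY_a$. So (a) implies
(b).

Let us show that (b) implies (c). Let $\omega=\sum_{a=1}^l c_aY_a$, with $Y_a$ in a ribbon tensor category $\dd$. For
every $z\in\kk$, there is a semisimple symmetric tensor category $\mathcal S_z$ with an object $V_z$ of dimension $z$,
namely Deligne's category $\mathrm{Rep}(GL_z)$ modulo negligible morphisms \cite[Section 10]{Del}. Give it the trivial
twist. In the ribbon tensor category $\dd\boxtimes\mathcal S_{c_1}\boxtimes\dots\boxtimes\mathcal S_{c_l}$, the object
$\bigoplus_a Y_a\boxtimes V_{c_a}$ defines a ribbon functor $\Phi$ on tangles, whose value on links is $f$. Morphisms
killed by $\Phi$ are null, and so $f$ has finite rank. Let $u$ be a linear combination of tangles from a word to itself,
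and let $E_\lambda$ be the generalized eigenspaces of $\Phi(u)$. The trace is additive on exact sequences, and so
\begin{equation*}
 f(\tr(u^m))=\sum_{\lambda\neq0}\lambda^m\,\qdim(E_\lambda)\quad\text{for all } m\geq1.
\end{equation*}
If this vanishes for all large $m$, then $\qdim(E_\lambda)=0$ for all $\lambda\neq0$, and it vanishes for $m=1$.

Let us show that (c) implies (a). By Lemma~\ref{semisimple}, $\bb$ is a ribbon tensor category. The closure of $\rho_X$
is a 0-framed Hopf link, and so $\tr(\rho_X)=\xi\neq0$. Since $\rho_X^2=\tau(S^1\times S^2)\rho_X$, assertion (c) gives
$\tau(S^1\times S^2)\neq0$. By Lemma~\ref{relative} and Proposition~\ref{tower}, $\bb$ is a full ribbon subcategory of a
ribbon tensor category $\cc$ with coend $A$. The character $\al=\chi_X$ satisfies $\tau_\cc(L;\al)=f(L)$, as required.
\end{proof}

\section{Applications and examples}\label{sect-4}

\subsection{A complete invariant}

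\begin{cor}
There exist a ribbon $\Q$-category $\cc$ with a coend and a normalized Kirby element $\al$ of $\cc$ such that
$\tau_\cc(M;\al)=\tau_\cc(M';\al)$ only if $M$ and $M'$ are diffeomorphic as oriented manifolds.
\end{cor}

\begin{proof}
An oriented 3-manifold is a connected sum of oriented prime manifolds different from $S^3$, uniquely up to order
\cite{Mil}. There are countably many of the latter. Assign distinct prime numbers to them, extend multiplicatively, and
apply Theorem~\ref{main}(a).
\end{proof}

\subsection{Invariants of finite rank}
Let $T:U\to\un$ be a tangle with $n$ arcs, viewed in a ball, and let $\mu$ be its matching of the endpoints. Remove
tubular neighborhoods of the arcs and perform surgery on the closed components. We obtain a connected manifold $E_T$. The
framings identify its boundary with a closed surface $\Sigma_\mu$ of genus $n$ which depends only on $\mu$. For any
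tangle $T':\un\to U$, we have
\begin{equation}\label{gluing}
 M_{T\circ T'}=E_T\cup_{\Sigma_\mu}E',
\end{equation}
where $E'$ is connected and depends only on $\mu$ and $T'$.

\begin{cor}\label{tqft}
Let $\mathcal Z$ be a symmetric monoidal functor from oriented 3-dimensional cobordisms to $\kk$-vector spaces, and set
$R=\mathcal Z(S^2)$. There exist a Hom-finite ribbon $R$-category $\cc$ with a coend, a normalized Kirby element $\al$ of
$\cc$, and a linear form $\lambda:R\to\kk$, such that $\mathcal Z(M)=\lambda(\tau_\cc(M;\al))$ for every 3-manifold $M$.
\end{cor}

\begin{proof}
The spaces $\mathcal Z(\Sigma)$ are finite-dimensional, and the sphere $S^3$ with three balls removed makes $R$ a
commutative algebra. Let $\tau(M)\in R$ be the vector assigned to $M$ minus a ball, and let $\lambda$ be the form assigned
to a ball. Then $\tau$ is multiplicative and $\mathcal Z(M)=\lambda(\tau(M))$. By \eqref{gluing}, for fixed $\mu$ and
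$T'$, the element $f_{\tau,1}(T\circ T')$ depends linearly on $\mathcal Z(E_T)\in\mathcal Z(\Sigma_\mu)$. So $f_{\tau,1}$
has finite rank, and Theorem~\ref{main}(b) applies.
\end{proof}

Finite rank can also be transported from one characteristic to another.

\begin{cor}
Let $\al_0$ be a normalized Kirby element of a Hom-finite ribbon category $\cc_0$ over a finite field $\F$. Let
$\psi:\F\to\kk$ satisfy $\psi(1)=1$ and $\psi(xy)=\psi(x)\psi(y)$. Then $M\mapsto\psi(\tau_{\cc_0}(M;\al_0))$ comes from
a normalized Kirby element of a Hom-finite ribbon $\kk$-category with a coend.
\end{cor}

\begin{proof}
Let $\tau$ and $\xi$ be the invariant and the anomaly of $\al_0$. By Lemma~\ref{bound}, the matrices
$\bigl(f_{\tau,\xi}(T\circ T')\bigr)$ have finite rank over $\F$, and so have finitely many distinct rows. The same then
holds for $\psi\circ f_{\tau,\xi}=f_{\psi\circ\tau,\psi(\xi)}$. We conclude by Theorem~\ref{main}(b).
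\end{proof}

For example, the Legendre symbol of a Hennings-Kauffman-Radford invariant over $\F_\ell$, with $\ell$ an odd prime, comes
from a Kirby element of a Hom-finite ribbon category over $\Q$.

\subsection{A family of abelian examples}
The following invariants interpolate numbers of homomorphisms to finite groups, in the spirit of the categories of
Deligne \cite{Del} and Knop \cite{Kno}. Let $G$ be a finite group, $\ell$ a prime, and $V$ a finite-dimensional
representation of $G$ over $\F_\ell$. Set
\begin{equation*}
 \tau_t(M)=\sum_{\sigma:\pi_1(M)\to G}t^{\,\dim Z^1(\pi_1(M);V_\sigma)},
\end{equation*}
where $Z^1$ is the space of 1-cocycles and $\pi_1(M)$ acts on $V_\sigma=V$ through $\sigma$. This invariant is
multiplicative. For $G=1$ and $V=\F_\ell$, it is $t^{\dim H_1(M;\F_\ell)}$.

\begin{thm}
Let $t\in\C$ be transcendental.
\begin{enumerate}
\item The invariant $\tau_t$ comes from a normalized Kirby color of a complex ribbon tensor category with a coend.
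\item For $G=1$ and $V=\F_\ell$, it comes from no Kirby element of a finite complex ribbon tensor category.
\end{enumerate}
\end{thm}

\begin{proof}
For Part (a), first regard $f=f_{\tau_t,1}$ as an invariant with values in $\Q(t)$. In \eqref{gluing}, put the base point
on $\Sigma_\mu$. By van Kampen's theorem, homomorphisms and cocycles for $M_{T\circ T'}$ are pairs of such objects for
$E_T$ and $E'$ which agree on $\pi_1(\Sigma_\mu)$. Consider the two maps which restrict cocycles to $\pi_1(\Sigma_\mu)$,
with kernels $K,K'$ and images $I,I'$. The exponent of $t$ is
\begin{equation*}
 \dim K+\dim K'+\dim(I\cap I').
\end{equation*}
There are finitely many pairs consisting of a homomorphism $\pi_1(\Sigma_\mu)\to G$ and a subspace $I$ of its cocycles.
For each pair, sum $t^{\dim K}$ over the homomorphisms $\pi_1(E_T)\to G$ which induce it. For fixed $\mu$ and $T'$, the
value $f(T\circ T')$ depends linearly on these sums. So $f$ has finite rank.

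Specializing $t$ to $\ell^n$ turns $\tau_t(M)$ into the number of homomorphisms from $\pi_1(M)$ to $\Gamma=V^n\rtimes G$.
This is the untwisted Dijkgraaf-Witten invariant \cite{DW}, multiplied by $|\Gamma|$. It is well known to equal
$\langle L\rangle_\omega$ for $M=M_L$, where $\omega$ is $|\Gamma|^{-1}$ times the regular module of the Drinfeld double of
$\C[\Gamma]$. So this specialization satisfies assertion (c) of Theorem~\ref{abelian}.

Let $u$ be a $\Q(t)$-linear combination of tangles which is nilpotent in $\Tan_f$. Then $f(\tr(u^m))=0$ for large $m$.
For almost all $n$, the coefficients of $u$ are defined at $t=\ell^n$, and we deduce that $f(\tr(u))$ vanishes at
$t=\ell^n$. Being a rational function, it is zero. By Lemma~\ref{semisimple}, the endomorphism algebras of $\Tan_f$ and
of its direct sums are semisimple. Forming $\Tan_f$ commutes with extension of the base field, and in characteristic $0$
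such an extension preserves semisimplicity. Hence, over $\C$, the category $\bb$ is a ribbon tensor category, in which
$f(L)=\langle L\rangle_X$. Part (a) follows from Theorem~\ref{abelian}.

For Part (b), suppose that $\tau_t=\tau_\cc(\,\cdot\,;\al)$ with $\cc$ finite. Let $\xi$ be the anomaly of $\al$, and set
$f=f_{\tau_t,\xi}$. The length of $A^{\otimes n}$ is at most $C^n$, where $C$ is the Frobenius-Perron dimension of $A$.
So $r_f(n)\leq n!\,C^n$ by Lemma~\ref{bound}.

Let $B$ and $B'$ run over the symmetric $n\times n$ matrices with entries in $\{0,\dots,\ell-1\}$. Choose $n$-special
tangles $T_B$ with linking matrices $B+\ell N I_n$, and tangles $T'_{B'}$ made of $n$ linked cups with linking matrices
$-B'$. The link $T_B\circ T'_{B'}$ has linking matrix $B-B'+\ell NI_n$, which is positive definite for large $N$. Then
\begin{equation*}
 f(T_B\circ T'_{B'})=t^{\,n-\mathrm{rank}_{\F_\ell}(B-B')}.
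\end{equation*}
The diagonal entries of this matrix are $t^n$, and the others are lower powers of $t$. Its determinant is therefore a
monic integer polynomial in $t$, and is not zero. Thus $r_f(n)\geq\ell^{\,n(n+1)/2}$, which exceeds $n!\,C^n$ for large
$n$.
\end{proof}

\end{document}
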